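\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Convergence of decentralized gradient descent]{A necessary and sufficient condition for the convergence of decentralized gradient descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $m$ agents who minimize a sum $f_1+\dots+f_m$ of smooth convex functions on a real Hilbert space with the algorithm
$$x_i^{k+1}=\sum_{j=1}^m(W_k)_{ij}\,x_j^k-\alpha_k\nabla f_i(x_i^k),\leqno(DGD)$$
where the $W_k$ are doubly stochastic matrices with diagonal bounded away from zero. The classical convergence theorems assume a uniformly connected network and square summable steps. We replace both assumptions by one condition on $(W_k,\alpha_k)$, which is necessary and sufficient for the agents to converge weakly to a common minimizer on every such problem. For nonincreasing steps, it says that time can be cut into blocks, each of which connects the network, in such a way that the \emph{cubes} of the total step lengths of the blocks are summable. When the condition fails, either consensus fails for linear objectives, or there are $C^\infty$ convex objectives on $\R^3$ for which the agents agree, approach a compact solution set, and diverge from every starting point. We deduce exact thresholds for fading or infrequent communication, for local gradient descent, and for methods with several consensus rounds per step.
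\end{abstract}

\maketitle

\section{Introduction}

In 1986, J. Tsitsiklis, D. Bertsekas and M. Athans \cite{TBA} studied gradient methods run by several processors that average their estimates. In 2009, A. Nedi\'c and A. Ozdaglar \cite{NO} applied this mechanism to the problem
\begin{equation}\label{problem}
\min_x\ f(x)=\frac1m\sum_{i=1}^m f_i(x),
\end{equation}
in which the convex function $f_i$ is known to agent $i$ only. With $x=(x_1,\dots,x_m)$ and $\nabla F(x)=(\nabla f_1(x_1),\dots,\nabla f_m(x_m))$, their \emph{decentralized gradient descent} reads
$$x^{k+1}=W_kx^k-\alpha_k\nabla F(x^k).\leqno(DGD)$$
The doubly stochastic matrix $W_k$ describes the exchanges at time $k$. If the gradient step comes before the exchange, one gets the \emph{adapt-then-combine} variant (see \cite{CS})
$$x^{k+1}=W_k\big(x^k-\alpha_k\nabla F(x^k)\big),\leqno(ATC)$$
which contains the local gradient method of federated learning.

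With a constant step, (DGD) only reaches a neighborhood of the solutions, see K. Yuan, Q. Ling and W. Yin \cite{YLY}. In 2010, Nedi\'c, Ozdaglar and P. Parrilo \cite{NOP} and S. Ram, Nedi\'c and V. Veeravalli \cite{RNV} obtained convergence of all the agents to one minimizer. They assume that the network is connected over every time window of a fixed length, and that
\begin{equation}\label{RM}
\sum_k\alpha_k=\infty,\qquad\sum_k\alpha_k^2<\infty.
\end{equation}
These two assumptions have been the standard ones since then, and each has been weakened separately.

\subsection*{Longer steps} S. Liu, Z. Qiu and L. Xie \cite{LQX} in 2017, and P. Wang, P. Lin, W. Ren and Y. Song \cite{WLRS} in 2018, replaced square summability by $\alpha_k\to0$. For a bounded solution set, the agents still agree and approach that set. This identifies a limit when the minimizer is unique. For smooth objectives, J. Zeng and W. Yin \cite{ZY} treat all the steps $\alpha_k\sim k^{-a}$ with $0<a\le1$, and obtain convergence of the iterates when there is an isolated cluster point. A term of order $\alpha^3$ appears in the complexity bounds of A. Khaled, K. Mishchenko and P. Richt\'arik \cite{KMR} and of A. Koloskova et al.\ \cite{Kol}, which concern the values at averaged iterates.

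\subsection*{Weaker communication} Noise and privacy constraints lead to fading weights $W_k=I-\beta_k\mathcal L$, where $\mathcal L$ is a graph Laplacian and $\beta_k\to0$. Convergence of the iterates is then known when
\begin{equation}\label{WN}
\sum_k\frac{\alpha_k^2}{\beta_k}<\infty,
\end{equation}
see Y. Wang and Nedi\'c \cite{WN}, and also \cite{SN,RGTM}. In this case (DGD) is a penalty method for the constraint $x_1=\dots=x_m$, with penalty function $\frac12\langle\mathcal Lx,x\rangle$ and parameter $\beta_k/\alpha_k$. Inequality \eqref{WN} is then the summability condition introduced for penalized dynamics by H. Attouch and M.-O. Czarnecki \cite{AC}, in the discrete form used by J. Peypouquet \cite{Pey}.

\subsection*{An exact condition} All these conditions are sufficient ones. Is square summability needed for the iterates to converge? How little communication can a given sequence of steps tolerate? Which pairs of sequences $(W_k)$, $(\alpha_k)$ give convergence on every smooth convex problem? To our knowledge, the last question had no answer, even for a constant matrix $W_k=W$.

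We answer it with no connectivity assumption on the network and no monotonicity assumption on the steps. Run the algorithm from the origin on linear objectives $f_i(x)=g_ix$ with $\sum g_i=0$. The iterates are $x^k=-D_kg$, where the $m\times m$ matrix $D_k$ depends only on the network and on the steps. The condition is
$$D_k\to0\qquad\hbox{and}\qquad\sum_k\alpha_k\|D_k\|^2<\infty.\leqno(D)$$
We prove that
\begin{itemize}
\item[i)] under $(D)$, the agents converge weakly to a common minimizer on every smooth convex problem that has a solution, subject to the usual upper bound on the steps (Theorem \ref{T1});
\item[ii)] without $(D)$, convergence fails for some $C^\infty$ convex problem on $\R$ or $\R^3$ (Theorem \ref{T2});
\item[iii)] for (DGD) with nonincreasing steps, $(D)$ is equivalent to the summability of the cubes of the step lengths that the network needs to become connected (Theorem \ref{T3}).
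\end{itemize}
Thus, for (DGD) with polynomial parameters, the sums in \eqref{RM} and \eqref{WN} should be replaced by $\sum\alpha_k^3$ and $\sum\alpha_k^3/\beta_k^2$, and no further improvement is possible.

\subsection*{Organization of the paper} Section \ref{S2} contains the hypotheses and the three theorems. In Section \ref{S3} we compute the condition for four families of methods and compare it with what was known. Section \ref{S4} uses it to count the communications needed on a ring. The proofs of the theorems are in Section \ref{S5}.

\section{Main results}\label{S2}

Let $\Hi$ be a real Hilbert space and let $m\ge2$. We give $\Hi^m$ the norm $\|x\|^2=\sum_i\|x_i\|^2$. An $m\times m$ matrix $M$ acts on $\Hi^m$ by $(Mx)_i=\sum_jM_{ij}x_j$, and $\|M\|$ is its spectral norm. We write $\one$ for the vector of ones, $\one_A$ for the indicator vector of $A\subset\{1,\dots,m\}$, and
$$J=\frac1m\one\one^T,\qquad P=I-J,\qquad\bar x=\frac1m\sum_ix_i,\qquad t_k=\sum_{l<k}\alpha_l.$$
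Hence $(Px)_i=x_i-\bar x$. A doubly stochastic matrix has norm one and commutes with $P$.

For $L>0$, an \emph{$L$-smooth problem} is a family of convex differentiable functions $f_1,\dots,f_m:\Hi\to\R$ with $L$-Lipschitz gradients, such that the solution set $S$ of \eqref{problem} is nonempty. We treat the two algorithms together by writing
\begin{equation}\label{algo}
x^{k+1}=W_kx^k-\alpha_kV_k\nabla F(x^k),\qquad k\ge0,
\end{equation}
with $V_k=I$ for (DGD) and $V_k=W_k$ for (ATC).

\subsection{Assumptions} Throughout the paper we suppose that
$$\left\{\begin{array}{rl}
i)&\hbox{each $W_k$ is doubly stochastic, with $(W_k)_{ii}\ge\gamma$ for a fixed $\gamma\in(0,1)$;}\\
ii)&\alpha_k>0,\quad\bar\alpha=\sup_k\alpha_k<\infty,\quad\sum_k\alpha_k=\infty.
\end{array}\right.\leqno(H)$$
The matrices in condition $(D)$ are defined by
\begin{equation}\label{Dk}
D_0=0,\qquad D_{k+1}=W_kD_k+\alpha_kV_kP.
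\end{equation}
They satisfy $D_k=PD_k=D_kP$.

\subsubsection*{On Hypothesis $(H)$} The matrices need not be symmetric. Their off-diagonal entries may be arbitrarily small, and $W_k$ may equal $I$ for arbitrarily long periods.

\subsubsection*{On Condition $(D)$} If $\alpha_k\to0$, the first part of $(D)$ follows from the second. Indeed, $\|D_{k+1}\|\le\|D_k\|+\alpha_k$. So $\|D_k\|\ge2\eta$ forces $\|D_j\|\ge\eta$ for all $j<k$ with $t_k-t_j\le\eta$. For large $k$ these indices contribute at least $\eta^3/2$ to a tail of the series.

\subsection{Convergence results} Set $\theta=\gamma$ for (DGD) and $\theta=1$ for (ATC).

\begin{thm}\label{T1}
Let $(H)$ and $(D)$ hold. Consider an $L$-smooth problem with $\limsup_kL\alpha_k<2\theta$. For every $x^0\in\Hi^m$, the sequences $(x_1^k),\dots,(x_m^k)$ generated by \eqref{algo} converge weakly to one and the same point of $S$. Moreover, $\|Px^k\|\to0$ and $f(x_i^k)\to\min f$ for each $i$.
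\end{thm}

Neither the gradients nor $S$ are assumed bounded. We say that the method \emph{converges universally} if the conclusion of Theorem \ref{T1} holds for every $\Hi$ and every $L$-smooth problem with $\limsup_kL\alpha_k<2\theta$. The next result shows that this happens only under $(D)$.

\begin{thm}\label{T2}
Let $(H)$ hold.
\begin{itemize}
\item[(i)] If $D_k\not\to0$, there are linear functions $f_1,\dots,f_m$ on $\R$, with sum zero, such that $Px^k\not\to0$ when $x^0=0$.
\item[(ii)] If $D_k\to0$ and $\sum_k\alpha_k\|D_k\|^2=\infty$, then for every $L>0$ there is an $L$-smooth problem on $\R^3$ with the following properties. The $f_i$ are $C^\infty$ with bounded gradients, and $S$ is a compact rectangle. For every $x^0$ we have $Px^k\to0$ and $\dist(x_i^k,S)\to0$, but none of the sequences $(x_i^k)_k$ converges.
\end{itemize}
\end{thm}

Condition $(D)$ can be read off the network. A \emph{cut} is a nonempty proper subset $A$ of $\{1,\dots,m\}$. The \emph{flow} across it at time $k$ is
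$$w_k(A)=\sum_{i\in A,\ j\notin A}(W_k)_{ij}.$$
Since $W_k$ is doubly stochastic, $w_k(A)=w_k(A^c)$. A \emph{block} is a set of indices $[j,k)=\{j,\dots,k-1\}$, and its \emph{length} is $t_k-t_j$. We call it \emph{connected} if
$$\sum_{l=j}^{k-1}w_l(A)\ge\frac14\quad\hbox{for every cut }A.$$
Consider the condition
$$\left\{\begin{array}{l}
\hbox{there are $0=k_0<k_1<\cdots$ such that every block $[k_r,k_{r+1})$ is connected,}\\
\hbox{and the lengths $T_r=t_{k_{r+1}}-t_{k_r}$ satisfy }\sum_rT_r^3<\infty.
\end{array}\right.\leqno(B)$$
The \emph{greedy partition} is obtained by taking each $k_{r+1}$ as small as possible.

\begin{thm}\label{T3}
Let $(H)$ hold. Then $(B)$ implies $(D)$. Conversely, for (DGD) with nonincreasing steps, $(D)$ implies that the greedy partition exists and satisfies $(B)$. In that case, universal convergence is equivalent to $(B)$.
\end{thm}

\begin{rem}
The theorems concern exact gradients, smooth objectives and doubly stochastic weights. We make no claim for nonsmooth objectives, for noisy gradients, or for push-sum methods.
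\end{rem}

\section{Comparison with earlier results}\label{S3}

Hypothesis $(H)$ is in force in this section.

\subsection{Uniformly connected networks} Suppose that, for some integer $n$, any $n$ consecutive indices form a connected block. This covers the usual assumption that the nonzero weights are bounded below and that the union of the graphs over every window of a fixed size is strongly connected.

\begin{cor}\label{C1}
If $\sum\alpha_k^3<\infty$, both (DGD) and (ATC) converge universally. For (DGD) with nonincreasing steps, this condition is also necessary.
\end{cor}

Indeed, blocks of $n$ indices satisfy $\sum T_r^3\le n^2\sum\alpha_k^3$, while $\sum T_r^3\ge\sum\alpha_k^3$ for every partition.

For $\alpha_k=(k+1)^{-a}$ with $0<a\le1$, the threshold is $a>1/3$, whereas \eqref{RM} requires $a>1/2$. In particular, the common choice $a=1/2$ gives convergent iterates. The sufficiency in Corollary \ref{C1} is in line with the cubic terms of \cite{KMR,Kol}. The necessity shows that, for $a\le1/3$, approach to the solution set as in \cite{LQX,WLRS} does not entail convergence to a point. It also shows that the conclusion of \cite{ZY} needs some additional hypothesis, even in the convex case.

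\subsection{Fading or infrequent communication} Let $\alpha_k=(k+1)^{-a}$ with $0<a\le1$. Suppose that, for the greedy partition, $k_{r+1}-k_r$ lies between two positive multiples of $(k_r+1)^b$, where $0\le b<1$. This holds for $W_k=I-\beta(k+1)^{-b}\mathcal L$, where $\mathcal L$ is the Laplacian of a connected graph and $\beta>0$ is small. It also holds if the agents use a fixed connected network once every $k^b$ iterations or so.

\begin{cor}\label{C2}
(DGD) converges universally if, and only if, $3a>1+2b$.
\end{cor}

Here $T_r$ is of order $(k_r+1)^{b-a}$, so that $\sum_rT_r^3$ and $\sum_k(k+1)^{2b-3a}$ converge or diverge together.

Condition \eqref{WN} reads $2a>1+b$, which is strictly more restrictive for every $b<1$. The results of \cite{WN,SN,RGTM} allow noisy links, and \cite{WN} only requires the sum $f$ to be convex. Corollary \ref{C2} gives the exact region for noiseless links and convex smooth $f_i$.

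\subsection{Local gradient descent} In round $r$, each agent takes $h_r\ge1$ gradient steps of size $\eta_r$, and then the estimates are averaged. This is (ATC) with $W_k=J$ at the last step of each round and $W_k=I$ otherwise.

\begin{cor}
Local gradient descent converges universally if, and only if, $\sum_r\big((h_r-1)\eta_r\big)^3<\infty$.
\end{cor}

After $l<h_r$ steps of round $r$ we have $D_k=l\eta_rP$. It remains to note that $\sum_{l<h}l^2$ lies between $(h-1)^3/3$ and $(h-1)^3$.

The analysis in \cite{KMR} assumes a bounded number of local steps. Here $(h_r)$ may be unbounded and $(\eta_r)$ need not be monotone.

\subsection{Several consensus rounds per step} The NEAR-DGD method of A. Berahas, R. Bollapragada, N. Keskar and E. Wei \cite{BBKW} is (ATC) with a constant step $\alpha$ and $W_k=W^{n_k}$, $n_k\ge1$. Let $W$ be doubly stochastic, symmetric and positive semidefinite, with $\varrho=\|W-J\|\in(0,1)$. Then $W_k-J$ is positive semidefinite, so $(H)$ holds with $\gamma=1/m$.

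\begin{cor}
This method converges universally if, and only if, $\sum_k\varrho^{2n_k}<\infty$.
\end{cor}

Diagonalizing $W$ gives $\|D_{k+1}\|=\varrho^{n_k}(\|D_k\|+\alpha)$, whence $\alpha\varrho^{n_k}\le\|D_{k+1}\|\le\alpha\varrho^{n_k}/(1-\varrho)$.

The results of \cite{BBKW} concern strongly convex objectives. In the convex case, treating inexact averaging as a summable error would require $\sum\varrho^{n_k}<\infty$, that is, twice as many rounds.

\section{An illustration: how often must a ring communicate?}\label{S4}

Place $m\ge3$ agents on a ring and run (DGD) with nonincreasing steps. At times $n_1<n_2<\cdots$, each agent gives weight $1/3$ to itself and to each of its two neighbors. At the other times, $W_k=I$. One exchange carries a flow of at least $2/3$ across every cut, so each greedy block contains exactly one exchange, at its end. Let $R(N)$ be the number of exchanges among the first $N$ iterations.

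Suppose that the method converges universally. The first $R(N)+1$ blocks cover $[0,N)$, so H\"older's inequality gives, for every $r_0$,
$$t_N-t_{k_{r_0}}\le(R(N)+1)^{2/3}\Big(\sum_{r\ge r_0}T_r^3\Big)^{1/3}.$$
The last factor is arbitrarily small by Theorem \ref{T3}. Therefore, whatever the schedule,
$$R(N)\big/t_N^{3/2}\to\infty.$$

The exponent $3/2$ cannot be increased. Take $\alpha_k=1/(k+1)$ and $n_r=\lfloor\exp(r^c)\rfloor$ for large $r$, with $0<c<1$. Then $T_r\sim cr^{c-1}$, and the method converges universally exactly when $c<2/3$. Since $R(N)\sim(\log N)^{1/c}$, about $(\log N)^{3/2+\eps}$ exchanges in $N$ iterations are enough, and $O((\log N)^{3/2})$ never are.

\section{Proofs}\label{S5}

We use two classical results, from \cite{Opi} and \cite{BH}.

\begin{lem}[Opial]\label{opial}
Let $S\subset\Hi$ be nonempty and let $(z^k)$ be a sequence in $\Hi$. Suppose that $\lim_k\|z^k-x^*\|$ exists for each $x^*\in S$, and that all weak cluster points of $(z^k)$ belong to $S$. Then $(z^k)$ has a weak limit in $S$.
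\end{lem}

\begin{lem}[Baillon--Haddad]\label{BH}
If $\phi$ is convex and $\nabla\phi$ is $L$-Lipschitz, then
$\langle\nabla\phi(x)-\nabla\phi(y),x-y\rangle\ge\frac1L\|\nabla\phi(x)-\nabla\phi(y)\|^2$ for all $x,y$.
\end{lem}

Write $\Phi(k,j)=W_{k-1}\cdots W_j$ for $k>j$, and $\Phi(j,j)=I$. By \eqref{Dk},
\begin{equation}\label{duhamel}
D_k-\Phi(k,j)D_j=\sum_{l=j}^{k-1}\alpha_l\Phi(k,l+1)V_lP.
\end{equation}
For a sequence $(v^k)$ in a Hilbert space, set $|v|_N=\big(\sum_{k\le N}\alpha_k\|v^k\|^2\big)^{1/2}$. The letter $C$ denotes constants that do not depend on $k$ or $N$.

Both Theorem \ref{T1} and Theorem \ref{T2} rest on the next lemma. It shows that the mere convergence $D_k\to0$ already forces the network to mix, so that no separate connectivity assumption is needed.

\begin{lem}\label{response}
Assume $(H)$ and $D_k\to0$. There is $\Lambda>0$ with the following property. If $(v^k)$ and $(b^k)$ lie in $P\Hi^m$ and satisfy $v^{k+1}=W_kv^k+\alpha_kV_kb^k$, then
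\begin{itemize}
\item[i)] if $(b^k)$ is bounded, so is $(v^k)$, and $\limsup\|v^k\|\le\Lambda\limsup\|b^k\|$;
\item[ii)] $|v|_N\le C+\Lambda|b|_N$ for all $N$;
\item[iii)] if $\sum_k\alpha_k\|b^k\|^2<\infty$, then $v^k\to0$.
\end{itemize}
\end{lem}

\subsection{Proof of Lemma \ref{response}}

\begin{claim}\label{cut}
If $[j,k)$ is not connected, then $t_k-t_j\le4m(\|D_j\|+\|D_k\|)$.
\end{claim}

\begin{proof}
Let $A$ be a cut whose total flow over $[j,k)$ is less than $1/4$, and let $a=|A|$. For $u\in[0,1]^m$,
$$\one_A^TW_lu\ge\sum_{i\in A}u_i\Big(1-\sum_{h\notin A}(W_l)_{hi}\Big)\ge\one_A^Tu-w_l(A).$$
Each $W_l$ maps $[0,1]^m$ into itself, so induction gives $\one_A^T\Phi(k,l)\one_A\ge a-\frac14$ for $j\le l\le k$. The matrix $\Phi(k,l+1)V_l$ is either $\Phi(k,l+1)$ or $\Phi(k,l)$. Hence, for $j\le l<k$,
$$\one_A^T\Phi(k,l+1)V_lP\one_A\ge a-\frac14-\frac{a^2}m\ge\frac{m-1}m-\frac14\ge\frac14.$$
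By \eqref{duhamel}, $\frac14(t_k-t_j)\le\one_A^T(D_k-\Phi(k,j)D_j)\one_A\le m(\|D_k\|+\|D_j\|)$.
\end{proof}

The role of flows across cuts in the mixing of stochastic matrices is known from B. Touri and Nedi\'c \cite{TN}. We prove the version we need with the sorted partial sums of J. Hendrickx and Tsitsiklis \cite{HT}.

\begin{claim}\label{contraction}
There are $C_0>0$ and $q\in(0,1)$, depending only on $m$ and $\gamma$, such that $\|\Phi(k,j)P\|\le C_0q^n$ whenever $[j,k)$ contains $n$ disjoint connected blocks.
\end{claim}

\begin{proof}
For $u\in\R^m$ and $0\le a\le m$, let $M_a(u)$ be the sum of the $a$ largest entries of $u$. A doubly stochastic matrix does not increase any $M_a$. On $\one^\perp$, the function
$$\nu(u)=\sum_{a=1}^{m-1}M_a(u)=\frac12\sum_{i<h}|u_i-u_h|$$
is therefore a norm for which every $W_l$ is nonexpansive. By equivalence of norms, it suffices to prove that $\nu(\Phi(k,j)u)\le q\,\nu(u)$ when $[j,k)$ is connected, with $q=1-\gamma/(8m^3)$.

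Take $u\in\one^\perp\setminus\{0\}$ and sort its entries in decreasing order. Let $\delta>0$ be the largest gap between consecutive entries, say between ranks $a$ and $a+1$. Then $\nu(u)\le m^3\delta$. Set $u^l=\Phi(l,j)u$ and $\Delta=M_a(u^j)-M_a(u^k)$. Since $\nu(u^k)\le\nu(u)-\Delta$, we only have to show that $\Delta\ge\gamma\delta/8$.

Suppose that $\Delta<\gamma\delta/8$. For $j\le l\le k$, the gap of $u^l$ between ranks $a$ and $a+1$ is
$$2M_a(u^l)-M_{a-1}(u^l)-M_{a+1}(u^l)\ge\delta-2\Delta\ge\delta/2.$$
So the set $A_l$ of indices of the $a$ largest entries of $u^l$ is well defined. For $j\le l<k$, the numbers $c_i=\sum_{h\in A_{l+1}}(W_l)_{hi}$ lie in $[0,1]$ and add up to $a$. Thus
$$M_a(u^{l+1})=\sum_ic_iu_i^l\le M_a(u^l)-\frac\delta2\sum_{i\notin A_l}c_i.$$
If $A_{l+1}\ne A_l$, an index $i\in A_{l+1}\setminus A_l$ has $c_i\ge\gamma$, and then $\Delta\ge\gamma\delta/2$, which is excluded. Hence all the $A_l$ equal one cut $A$, and the last sum is $w_l(A)$. Summing over $l$ gives $\Delta\ge\delta/8$, a contradiction.
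\end{proof}

\noindent\textbf{End of the proof of Lemma \ref{response}.} Choose $k_*$ such that $\|D_k\|<1/(8m)$ for $k\ge k_*$. By Claim \ref{cut}, every block of length at least $1$ that starts at or after $k_*$ is connected. A shortest such block with a given starting point has length less than $1+\bar\alpha$. So $[j,k)$ contains at least $(t_k-t_j-t_{k_*})/(1+\bar\alpha)-1$ disjoint connected blocks. Claim \ref{contraction} then yields $C_1,\kappa>0$ such that
$$\|\Phi(k,j)P\|\le C_1e^{-\kappa(t_k-t_j)}\qquad\hbox{for all }k\ge j\ge0.$$
With $K_{kl}=C_1e^{-\kappa(t_k-t_{l+1})}$ for $l<k$, we obtain
\begin{equation}\label{conv}
\|v^k\|\le C_1e^{-\kappa t_k}\|v^0\|+\sum_{l<k}\alpha_lK_{kl}\|b^l\|.
\end{equation}
Set $\Lambda=C_1e^{\kappa\bar\alpha}/\kappa$. Comparison with integrals gives
$$\sum_{l<k}\alpha_lK_{kl}\le\Lambda,\qquad\sum_{k>l}\alpha_kK_{kl}\le\Lambda,\qquad\sum_k\alpha_ke^{-2\kappa t_k}<\infty.$$
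Moreover, $K_{kl}\le C_1$, and $K_{kl}\to0$ as $k\to\infty$ for fixed $l$. Part i) follows. By the Cauchy--Schwarz inequality, the square of the sum in \eqref{conv} is at most $\Lambda\sum_{l<k}\alpha_lK_{kl}\|b^l\|^2$. Multiplying by $\alpha_k$ and summing over $k\le N$ gives ii). Dominated convergence gives iii). \hfill$\square$

\subsection{Weak convergence: proof of Theorem \ref{T1}} Take $x^*\in S$ and set
$$\mathbf x^*=(x^*,\dots,x^*),\qquad g=\nabla F(\mathbf x^*),\qquad b^k=\nabla F(x^k)-g.$$
Optimality of $x^*$ means that $Pg=g$. We compare $x^k$ with the moving point $\mathbf x^*-D_kg$; a similar shifted reference point is used for random reshuffling in \cite{MKR}. By \eqref{algo} and \eqref{Dk}, the difference $e^k=x^k-\mathbf x^*+D_kg$ satisfies
\begin{equation}\label{ek}
e^{k+1}=W_ke^k-\alpha_kV_kb^k.
\end{equation}

\begin{claim}\label{fejer}
The sequence $(\|e^k\|)$ converges, and $\sum_k\alpha_k\|b^k\|^2<\infty$.
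\end{claim}

\begin{proof}
For (ATC), $\|e^{k+1}\|\le\|e^k-\alpha_kb^k\|$. For (DGD), write $W_k=\gamma I+(1-\gamma)U_k$ with $U_k$ doubly stochastic. Convexity of the squared norm gives
$$\|e^{k+1}\|^2\le\gamma\Big\|e^k-\frac{\alpha_k}\gamma b^k\Big\|^2+(1-\gamma)\|e^k\|^2.$$
In both cases,
$$\|e^{k+1}\|^2\le\|e^k\|^2-2\alpha_k\langle b^k,e^k\rangle+\frac{\alpha_k^2}\theta\|b^k\|^2.$$
By Lemma \ref{BH}, $\langle b^k,e^k\rangle\ge\frac1L\|b^k\|^2-\|b^k\|\,\|D_kg\|$. There is $\eta>0$ such that $\frac2L-\frac{\alpha_k}\theta\ge2\eta$ for large $k$. For these $k$, Young's inequality gives
$$\|e^{k+1}\|^2+\eta\alpha_k\|b^k\|^2\le\|e^k\|^2+\frac{\|g\|^2}\eta\,\alpha_k\|D_k\|^2.$$
The last term is summable by $(D)$, and the claim follows.
\end{proof}

Apply $P$ to \eqref{ek}. Lemma \ref{response} iii) shows that $Pe^k\to0$, and so $Px^k=Pe^k-D_kg\to0$. Since $\|e^k\|^2=m\|\bar x^k-x^*\|^2+\|Pe^k\|^2$, the limit of $\|\bar x^k-x^*\|$ exists. This holds for every $x^*\in S$.

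We next show that $\nabla f(\bar x^k)\to0$. Averaging \eqref{algo} over the agents gives $\bar x^{k+1}=\bar x^k-\alpha_k\bar b^k$, where $\bar b^k=\frac1m\sum_i\nabla f_i(x_i^k)$. Since $Px^k\to0$, we have $\bar b^k-\nabla f(\bar x^k)\to0$. Also $\eps_k^2:=\sum_{l\ge k}\alpha_l\|\bar b^l\|^2\to0$. The indices $l\ge k$ with $t_l-t_k<1$ have total step at least $1$, so one of them satisfies $\|\bar b^l\|\le\eps_k$. For this index, the Cauchy--Schwarz inequality gives $\|\bar x^l-\bar x^k\|\le\eps_k$. Therefore
$$\|\nabla f(\bar x^k)\|\le(1+L)\eps_k+\sup_{l\ge k}\|\bar b^l-\nabla f(\bar x^l)\|\to0.$$
As $(\bar x^k)$ is bounded and $f$ is convex, $f(\bar x^k)\to\min f$. By weak lower semicontinuity, the weak cluster points of $(\bar x^k)$ are in $S$, and Lemma \ref{opial} applies. Finally, $x_i^k-\bar x^k\to0$ transfers the conclusions to each agent. \hfill$\square$

\subsection{Divergence: proof of Theorem \ref{T2}} In case (i), since $D_k=D_kP$, there is $g\in\one^\perp$ with $D_kg\not\to0$. For $f_i(x)=g_ix$ and $x^0=0$ we get $Px^k=-D_kg$, as required.

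In case (ii), one vector $g$ of an orthonormal basis of $\one^\perp$ satisfies
\begin{equation}\label{gdiv}
\sum_k\alpha_k\|D_kg\|^2=\infty.
\end{equation}
We use three coordinates $(s,z,y)$, and write $p=(s,z)$. Linear terms make the agents disagree in $y$. A convex coupling turns this disagreement into a force of order $y^2$ in the direction of increasing $z$, whose total impulse is infinite. This force pushes the agents against a sequence of ever softer walls, tilted alternately to the left and to the right. Alternating tilts also underlie the nonconvergent Tikhonov paths of D. Torralba \cite{Tor} and of J. Bolte and E. Pauwels \cite{BP}.

\subsubsection{The objectives} Fix a $C^\infty$ convex function $\chi:\R\to[0,\infty)$ that vanishes exactly on $(-\infty,0]$ and is affine on $[1,\infty)$. Fix a $C^\infty$ convex function $\omega$ on $[0,\infty)$ that is constant near $0$ and satisfies $\omega(\rho)=\rho$ for $\rho\ge1$. It is nondecreasing, and $\omega(\rho)\ge\rho$. The function
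$$\psi(z,y)=\omega\big(\sqrt{z^2+y^2}\big)-z$$
is $C^\infty$, convex and nonnegative, with bounded first and second derivatives. For $z\ge1$ it vanishes if and only if $y=0$, and $-\partial_z\psi=y^2/(\rho(\rho+z))$ with $\rho=\sqrt{z^2+y^2}$. In particular,
\begin{equation}\label{push}
\frac{y^2}{66}\le-\partial_z\psi(z,y)\le y^2\qquad\hbox{if }1\le z\le5\hbox{ and }|y|\le1.
\end{equation}

Let $\mathcal K$ be the set of sequences $c=(c_j)_{j\ge1}$ with $0\le c_j\le2^{-j}$, equipped with the $\ell^1$ distance. For $c\in\mathcal K$, define
\begin{multline*}
\varphi_c(s,z)=\chi(s-1)+\chi(-s-1)+\chi(2-z)+\chi(z-4)\\
+\sum_{j\ge1}c_j\,\chi\big(z-3-4^{-j}(2+(-1)^js)\big),
\end{multline*}
and $G_c(p,y)=\varphi_c(p)+\psi(z,y)$. These functions are $C^\infty$, convex and nonnegative, with bounded gradients. The gradients $\nabla\varphi_c$ and $\nabla G_c$ have a Lipschitz constant $L_0$ that does not depend on $c$. The zero set $Z_c$ of $\varphi_c$ satisfies
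$$[-1,1]\times[2,3]\subset Z_c\subset[-1,1]\times[2,4],$$
and the zero set of $G_c$ is $Z_c\times\{0\}$. With $\Lambda$ from Lemma \ref{response}, choose $\eps>0$ such that
\begin{equation}\label{epsilon}
\eps L_0\le\min\Big\{L,\frac1{2\bar\alpha},\frac1{2\Lambda}\Big\},
\end{equation}
and set
$$f_i(p,y)=\eps\big(G_c(p,y)+g_iy\big).$$
This is an $L$-smooth problem, with $f=\eps G_c$ and $S=Z_c\times\{0\}$. Let $a_k=\eps\alpha_k$, so that $2a_kL_0\le1$. The next two claims hold for every $c\in\mathcal K$ and every $x^0$.

\subsubsection{Consensus and approach to the solution set}

\begin{claim}\label{approach}
We have $Px^k\to0$, $|Px|_N\to\infty$ and $\dist(\bar x^k,S)\to0$.
\end{claim}

\begin{proof}
Let $\mathbf g\in(\R^3)^m$ have components $(0,0,g_i)$, and let $\mathbf G^k=(\nabla G_c(x_i^k))_i$. The sequence $v^k=Px^k+\eps D_k\mathbf g$ satisfies
$$v^{k+1}=W_kv^k-\eps\alpha_kV_kP\mathbf G^k.$$
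The sequence $(\mathbf G^k)$ is bounded. Since $P$ annihilates the vector whose components all equal $\nabla G_c(\bar x^k)$, we also have $\|P\mathbf G^k\|\le L_0\|Px^k\|$. By Lemma \ref{response} i) and \eqref{epsilon}, $(v^k)$ is bounded and
$$\limsup\|Px^k\|=\limsup\|v^k\|\le\tfrac12\limsup\|Px^k\|<\infty.$$
Hence $Px^k\to0$. By Lemma \ref{response} ii),
$$\eps|D\mathbf g|_N\le|Px|_N+|v|_N\le C+\tfrac32|Px|_N,$$
so $|Px|_N\to\infty$ by \eqref{gdiv}.

The averages satisfy $\bar x^{k+1}=\bar x^k-a_k(\nabla G_c(\bar x^k)+\zeta^k)$ with $\zeta^k\to0$. Since $a_kL_0\le1$, the quadratic upper bound for $G_c$ gives
$$G_c(\bar x^{k+1})\le G_c(\bar x^k)-\frac{a_k}2\|\nabla G_c(\bar x^k)\|^2+\frac{a_k}2\|\zeta^k\|^2.$$
Let $\eta>0$. The convex function $G_c$ has a compact set of minimizers. It is therefore coercive, and $\|\nabla G_c\|\ge\mu$ on $\{G_c\ge\eta\}$ for some $\mu>0$. For large $k$, either $G_c(\bar x^k)\ge\eta$ and the value decreases by at least $a_k\mu^2/4$, or $G_c(\bar x^k)<\eta$ and $G_c(\bar x^{k+1})\le2\eta$. As $\sum a_k=\infty$, the second case occurs infinitely often, and $G_c(\bar x^k)\le2\eta$ from some index on. Thus $G_c(\bar x^k)\to0$, and $\dist(\bar x^k,S)\to0$ by coercivity.
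\end{proof}

\subsubsection{Selection of the highest point} Write $x_i^k=(p_i^k,y_i^k)$ and $p_i^k=(s_i^k,z_i^k)$. The following claim is a selection by a slowly vanishing term, in the spirit of A. Cabot \cite{Cab}. Here the vanishing term is created by the disagreement between the agents.

\begin{claim}\label{select}
Suppose that $z$ attains its maximum over $Z_c$ at a single point $\hat p=(\hat s,\hat z)$. Then $\hat p$ is a cluster point of $(\bar p^k)$.
\end{claim}

\begin{proof}
Let $\sigma_i^k=-\partial_z\psi(z_i^k,y_i^k)$, $q^k=Pp^k$ and $Y_N=|y|_N^2$. By Claim \ref{approach}, $y^k\to0$ and \eqref{push} applies to all agents for large $k$. For these $k$,
\begin{equation}\label{sigma}
\|\sigma^k\|\le\|y^k\|^2,\qquad\bar\sigma^k\ge\frac{\|y^k\|^2}{66m}.
\end{equation}

We first check that the disagreement in $p$ is negligible. With $\mathbf e=(0,1)\in\R^2$,
$$q^{k+1}=W_kq^k-\eps\alpha_kV_kP\big(\nabla\varphi_c(p_i^k)-\sigma_i^k\mathbf e\big)_i.$$
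As in the previous proof, Lemma \ref{response} ii) gives $|q|_N\le C+\frac12|q|_N+\eps\Lambda|\sigma|_N$, so that $|q|_N\le C(1+|\sigma|_N)$. If $(Y_N)$ were bounded, then $|\sigma|_N$ and $|q|_N$ would be bounded by \eqref{sigma}. This contradicts $|q|_N^2+Y_N\ge|Px|_N^2\to\infty$. Using \eqref{sigma} and $y^k\to0$ again, we conclude that
\begin{equation}\label{orders}
Y_N\to\infty,\qquad|\sigma|_N^2=o(Y_N),\qquad|q|_N^2=o(Y_N).
\end{equation}

Suppose that $\hat p$ is not a cluster point. The cluster points of the bounded sequence $(\bar p^k)$ form a compact subset of $Z_c\setminus\{\hat p\}$. Hence $\bar z^k\le\hat z-\eta$ for some $\eta>0$ and all large $k$. Let $d^k=\frac1m\sum_i\nabla\varphi_c(p_i^k)$, so that
$$\bar p^{k+1}=\bar p^k-a_k(d^k-\bar\sigma^k\mathbf e).$$
We have $\nabla\varphi_c(\hat p)=0$ and $\bar p^k=p_i^k-q_i^k$. Lemma \ref{BH}, Young's inequality and Jensen's inequality give
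\begin{align*}
\langle d^k,\bar p^k-\hat p\rangle&\ge\frac1m\sum_i\Big(\frac1{L_0}\|\nabla\varphi_c(p_i^k)\|^2-\|\nabla\varphi_c(p_i^k)\|\,\|q_i^k\|\Big)\\
&\ge\frac1{2L_0}\|d^k\|^2-\frac{L_0}2\|q^k\|^2.
\end{align*}
Also $a_k^2\|d^k-\bar\sigma^k\mathbf e\|^2\le\frac{a_k}{L_0}\|d^k\|^2+2a_k^2\|\sigma^k\|^2$, because $2a_kL_0\le1$. Expanding the square, we obtain for large $k$
$$\|\bar p^{k+1}-\hat p\|^2\le\|\bar p^k-\hat p\|^2-2\eta a_k\bar\sigma^k+L_0a_k\|q^k\|^2+2a_k^2\|\sigma^k\|^2.$$
Sum over $k$ and use \eqref{sigma} and \eqref{orders}:
$$\|\bar p^{N+1}-\hat p\|^2\le C-\Big(\frac{\eps\eta}{33m}-o(1)\Big)Y_N.$$
The right-hand side tends to $-\infty$, which is impossible.
\end{proof}

\subsubsection{Choice of the walls} We construct positive numbers $c_n$ and $\rho_n$ by induction, starting from $c_1=1/2$. Given $c_1,\dots,c_n$, let $c^{(n)}=(c_1,\dots,c_n,0,0,\dots)$. Since $3\cdot4^{-n}<4^{-j}$ for $j<n$, we have
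$$Z_{c^{(n)}}=\{(s,z):|s|\le1,\ 2\le z\le3+4^{-n}(2+(-1)^ns)\}.$$
The only highest point of this set has $\hat s=(-1)^n$. Let $\mathcal O_n$ be the set of pairs $(x^0,c)\in(\R^3)^m\times\mathcal K$ such that
$$(-1)^n\bar s^k>\tfrac12\quad\hbox{for some }k\ge n.$$
For fixed $k$, the iterate $x^k$ depends continuously on $(x^0,c)$, so $\mathcal O_n$ is open. By Claim \ref{select}, it contains the compact set $\{\|x^0\|\le n\}\times\{c^{(n)}\}$. Hence there is $\rho_n>0$ such that $(x^0,c)\in\mathcal O_n$ whenever $\|x^0\|\le n$ and $\|c-c^{(n)}\|_1\le\rho_n$. Put
$$c_{n+1}=2^{-n-1}\min\{1,\rho_1,\dots,\rho_n\}.$$

The resulting sequence $c\in\mathcal K$ satisfies $\|c-c^{(n)}\|_1\le\rho_n$ for every $n$. Any starting point $x^0$ therefore has $(x^0,c)\in\mathcal O_n$ for all large $n$, so that
$$\liminf_k\bar s^k\le-\tfrac12,\qquad\limsup_k\bar s^k\ge\tfrac12.$$
All the $c_j$ are positive, so $S=[-1,1]\times[2,3]\times\{0\}$. By Claim \ref{approach}, $x_i^k-\bar x^k\to0$ and $\dist(x_i^k,S)\to0$ for each $i$. In particular no agent converges. \hfill$\square$

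\subsection{The block condition: proof of Theorem \ref{T3}} Assume $(B)$, and let $k\in[k_r,k_{r+1})$. If $l<k$ lies in the block of index $r'\le r$, then $[l+1,k)$ contains at least $r-r'-1$ blocks of the partition. By \eqref{duhamel} with $j=0$ and Claim \ref{contraction},
$$\|D_k\|\le C\tau_r,\qquad\hbox{where}\quad\tau_r=\sum_{r'\le r}q^{r-r'}T_{r'}.$$
The sequence $(\tau_r)$ is the convolution of an $\ell^1$ sequence with an $\ell^3$ sequence, so it belongs to $\ell^3$. Thus $D_k\to0$, and $\sum_k\alpha_k\|D_k\|^2\le C\sum_rT_r\tau_r^2<\infty$ by H\"older's inequality.

Conversely, assume $(D)$ for (DGD) with nonincreasing steps. From $\alpha_kP=D_{k+1}-W_kD_k$ we get $\alpha_k\le\|D_{k+1}\|+\|D_k\|$. Hence
$$\alpha_{k+1}^3\le\alpha_{k+1}\alpha_k^2\le2\alpha_{k+1}\|D_{k+1}\|^2+2\alpha_k\|D_k\|^2,$$
and $\sum\alpha_k^3<\infty$. Since $(D_k)$ is bounded, Claim \ref{cut} shows that all sufficiently long blocks are connected, so the greedy partition exists. Its blocks with $T_r\le8\alpha_{k_r}$ contribute at most $512\sum\alpha_k^3$ to $\sum T_r^3$.

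Consider a block with $T_r>8\alpha_{k_r}$, and its subsets
$$I_1=\{j:t_j-t_{k_r}<T_r/4\},\qquad I_2=\{k:t_k-t_{k_r}\ge T_r/2\}.$$
Every step in the block is less than $T_r/8$, so each of $I_1$ and $I_2$ has total step at least $T_r/4$. Let $j\in I_1$ and $k\in I_2$. Since $k<k_{r+1}$ and $k_{r+1}$ is minimal, $[j,k)$ is not connected. Claim \ref{cut} gives
$$\|D_j\|+\|D_k\|\ge\frac{T_r}{16m}.$$
It follows that $\|D_l\|\ge T_r/(32m)$ for all $l\in I_1$, or for all $l\in I_2$. In either case,
$$T_r^3\le4096\,m^2\sum_{l=k_r}^{k_{r+1}-1}\alpha_l\|D_l\|^2.$$
Summing over these blocks proves $(B)$. The last assertion of the theorem follows from Theorems \ref{T1} and \ref{T2}. \hfill$\square$

\end{document}
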